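\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\sh}{sh}
\newcommand{\asymdirect}{\alpha_{\textnormal{asym}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\title{A short proof of the inversion of infinite RSK \\ by jeu de taquin forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

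\maketitle

\begin{abstract}
The infinite Robinson--Schensted--Knuth (RSK) correspondence encodes
independent uniform random variables $z_1,z_2,\ldots$ by an infinite Young
tableau. Romik and \'Sniady showed that the \emph{jeu de taquin forest} of this
tableau has exactly one tree of each lifetime $n$, and that the asymptotic
direction of that tree is $z_n$. We give a short proof, which follows a single
trajectory under jeu de taquin and then compares two monotone functions on each
antidiagonal. The convergence obtained is uniform over all trees. We also give
a short martingale proof of the earlier theorem on which the result rests, that
the jeu de taquin path has direction $z_1$. The only asymptotic results we
quote are the classical limit theorems for Plancherel-random Young diagrams and
their transition measures.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Infinite tableaux, RSK and jeu de taquin}

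We use the setting of \cite{RS15,RS26}. A \emph{box} is a point
$b=(x,y)\in\N_0^2$, drawn as the square $[x,x+1]\times[y,y+1]$. An
\emph{infinite Young tableau} (IYT) is a bijection $T\colon\N_0^2\to\N$ that
increases in each coordinate. Two operations on such tableaux will concern us.

\begin{itemize}
\item \emph{The RSK map.} For distinct reals $z_1,z_2,\ldots$, let
$Q(z_1,\ldots,z_n)$ be the recording tableau of row insertion, and let
$\sh(z_1,\ldots,z_n)$ be its shape. These tableaux extend one another. If they
exhaust the quadrant, their union is an IYT, written $\RSK(z_1,z_2,\ldots)$.
For i.i.d.\ $U(0,1)$ inputs this happens almost surely, and the law of the
resulting IYT is the \emph{Plancherel measure}.

\item \emph{The jeu de taquin map.} The \emph{successor} $s_T(b)$ of a box $b$
is the one of $b+(1,0)$ and $b+(0,1)$ with the smaller entry. The
\emph{trajectory} of $b$ is the sequence $b,s_T(b),s_T^2(b),\ldots$, and the
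trajectory of the origin is the \emph{jeu de taquin path} $\gamma(T)$. Sliding
along this path produces the IYT
\begin{equation}
\label{eq:J}
J(T)(b)=
\begin{cases}
T(s_T(b))-1 & \text{if } b\in\gamma(T),\\
T(b)-1 & \text{otherwise.}
\end{cases}
\end{equation}
We put $T_n=J^{n-1}(T)$ and $\gamma_n=\gamma(T_n)$ for $n\ge1$.
\end{itemize}

Directions are measured as follows. Let $F\colon\R\to[0,1]$ be the distribution
function of the semicircle law, which has density $\frac1{2\pi}\sqrt{4-u^2}$ on
$[-2,2]$. For $a\in[0,1]$, define $q_a\in[-2,2]$ by $F(q_a)=1-a$. Let
\[
\Omega(u)=\frac2\pi\Big(u\arcsin\frac u2+\sqrt{4-u^2}\Big)\qquad(|u|\le2),
\]
and $\Omega(u)=|u|$ for $|u|>2$. The \emph{RSK-angle} $\alpha=\alpha(x,y)$ of a
nonzero point of the quadrant is determined by
\[
(x-y,\;x+y)=\rho\,\big(q_\alpha,\;\Omega(q_\alpha)\big),\qquad \rho>0.
\]
Since $\Omega(u)-u\Omega'(u)=\frac2\pi\sqrt{4-u^2}$, the map
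$u\mapsto u/\Omega(u)$ is an increasing homeomorphism of $[-2,2]$ onto
$[-1,1]$. Thus $\alpha$ is well defined, and
\begin{equation}
\label{eq:angle}
\alpha \text{ is a continuous, strictly increasing function of }
\frac{y}{x+y}\in[0,1].
\end{equation}
An infinite set of boxes $A$ has \emph{asymptotic direction} $\asymdirect(A)=a$
if $\alpha(b)\to a$ as $b\to\infty$ within $A$.

\begin{theorem}[Directions of the jeu de taquin paths \cite{RS15}]
\label{thm:paths}
Let $z_1,z_2,\ldots$ be i.i.d.\ $U(0,1)$ random variables and let
$T=\RSK(z_1,z_2,\ldots)$. Almost surely, $\asymdirect(\gamma_n)=z_n$ for every
$n\ge1$.
\end{theorem}

In particular, the input is almost surely a measurable function of $T$. This
function is the inverse map $\RSK^{-1}$.

\subsection{The forest and the main theorem}

The \emph{jeu de taquin forest} $\Phi(T)$ is the graph on $\N_0^2$ with an edge
from each box to its successor. Its connected components are called
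\emph{trees}, and all of them are infinite. A tree $\tau$ that does not contain
the origin keeps all its edges when $J$ is applied (see Lemma~\ref{lem:edge}),
so it lies in a unique tree $\iota(\tau)$ of $\Phi(J(T))$. We can repeat this
step until the tree contains the origin. The \emph{lifetime} $n(\tau)$ is the
number $n\ge1$ for which $\iota^{n-1}(\tau)$ contains the origin;
Lemma~\ref{lem:lifetime} shows that there is one. For a box $b$ we write $n(b)$
for the lifetime of its tree.

\begin{theorem}[Inversion of RSK by the forest]
\label{thm:main}
Let $T$ be a Plancherel-random IYT and let $(z_1,z_2,\ldots)=\RSK^{-1}(T)$.
Almost surely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $n\ge1$, exactly one tree $\tau_n$ of $\Phi(T)$ has lifetime
$n$, and these are all the trees.
\item The tree $\tau_n$ has asymptotic direction $z_n$. Hence
$\tau\mapsto\asymdirect(\tau)$ is a bijection from the set of trees onto
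$\{z_1,z_2,\ldots\}$.
\item The convergence in \textup{(ii)} is uniform over the trees:
\[
\alpha(b)-z_{n(b)}\to0\qquad\text{as } b\to\infty \text{ in }\N_0^2 .
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are the partial and complete inversion theorems of Romik and
\'Sniady \cite[Theorems~1.2 and~1.3]{RS26}. Part (iii) is a strengthening that
our proof gives at no extra cost.

\subsection{Relation to earlier work}

The proof in \cite{RS26} takes Theorem~\ref{thm:paths} as given and studies how
whole trees grow under $J$. We keep four of its ideas: the stability of edges
and the decrease of entries (Propositions~3.1 and~3.2 there), the separation of
paths with distinct directions (Lemma~5.5), and the use of a dense set of
directions as barriers (Lemma~5.6). Barrier arguments of this kind are also
familiar from last passage percolation, as in \cite{FP05}.

Two changes shorten the proof. First, we follow one trajectory, which does not
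change at all during the lifetime of its tree. This removes the need for
maximal extensions of trees, for the finiteness of their intersections and of
their growth, and for the surjectivity of $\iota$. Second, we compare
trajectories on a common antidiagonal instead of at a common time. Their order
is then preserved for a trivial reason, and a single argument handles all trees
at once.

Theorem~\ref{thm:paths} was proved in \cite{RS15} through the representation
theory of the symmetric groups; see \cite{Sn14} for a generalization and
\cite{Ve20} for an ergodic-theoretic discussion. We derive it from an exact
formula for the conditional mean of $z_1$ (Proposition~\ref{prop:exact}). Time
reversal, the comparison of consecutive insertions, and the semicircle limit in
distribution for the end of the path all appear in \cite{RS15}. The exact
formula is a close relative of the formula of Marciniak and \'Sniady
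\cite{MS24} for the mean insertion threshold of a random tableau of given
shape. The step that appears to be new is to read it as a martingale whose
limit has the same law as $z_1$.

\subsection{Outline of the paper}

Section~\ref{sec:trajectories} concerns an arbitrary IYT.
Section~\ref{sec:normal} deduces Theorem~\ref{thm:main} from
Theorem~\ref{thm:paths}. A reader who accepts Theorem~\ref{thm:paths}, as is
done in \cite{RS26}, can stop there. Section~\ref{sec:martingale} proves
Theorem~\ref{thm:paths}, so that no result of \cite{RS15} or \cite{RS26} is
assumed. The further results of \cite{RS26}, on cusps and boundary boxes, are
not needed and are not treated here.

\section{Trajectories under jeu de taquin dynamics}
\label{sec:trajectories}

In this section $T$ is any IYT. Two trajectories of $T$ that meet continue
together. Having trajectories that meet is therefore an equivalence relation on
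boxes. It holds for the two ends of an edge, and it implies being connected in
$\Phi(T)$. So \emph{two boxes are in the same tree exactly when their
trajectories meet}.

\begin{lemma}[Stable edges]
\label{lem:edge}
If $s_T(b)\notin\gamma(T)$, then $s_{J(T)}(b)=s_T(b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, the map $J$ lowers the entry at $s_T(b)$ by exactly $1$, and
it lowers no entry by more than $1$.
\end{proof}

A tree that does not contain the origin is disjoint from $\gamma(T)$, so it
keeps its edges. This justifies the definition of $\iota$.

\begin{lemma}[The lifetime is a first meeting time]
\label{lem:lifetime}
Let $p$ be a trajectory of $T$, lying in the tree $\tau$. Then $p$ meets some
$\gamma_n$. The least such $n$ is the lifetime of $\tau$, and for this $n$ the
paths $p$ and $\gamma_n$ have a common tail.
\end{lemma}

\begin{proof}
Suppose that $p$ is a trajectory of $T_k$ lying in $\iota^{k-1}(\tau)$, as is
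the case for $k=1$. If $p$ misses $\gamma_k$, then $\iota^{k-1}(\tau)$ does not
contain the origin, and by Lemma~\ref{lem:edge}, $p$ is a trajectory of
$T_{k+1}$ lying in $\iota^k(\tau)$. Moreover, the entry in the first box of $p$
has dropped by $1$. Entries are positive, so this cannot go on forever. At the
first $n$ for which $p$ meets $\gamma_n$, both are trajectories of $T_n$. They
therefore have a common tail, and $\iota^{n-1}(\tau)$ contains the origin.
\end{proof}

\section{Lifetimes and directions in Plancherel-normal tableaux}
\label{sec:normal}

Following \cite{RS26}, call an IYT \emph{Plancherel-normal} if the directions
$z_n=\asymdirect(\gamma_n)$ exist, are pairwise distinct, and are dense in
$[0,1]$. Fix such a tableau $T$, and set $z(b)=z_{n(b)}$. By
Lemma~\ref{lem:lifetime},
\begin{equation}
\label{eq:label}
\text{the trajectory of $b$ has asymptotic direction } z(b).
\end{equation}

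\subsection{One tree for each lifetime}

\begin{proposition}[Trees and paths]
\label{prop:bijection}
For each $n\ge1$ there is exactly one tree $\tau_n$ of lifetime $n$, and it
contains a tail of $\gamma_n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lifetime}, a tree of lifetime $n$ contains a tail of
$\gamma_n$. Trees are disjoint, so there is at most one such tree.

For existence, apply Lemma~\ref{lem:edge} to $T_1,\ldots,T_{n-1}$ in turn. It
gives $s_{T_n}(b)=s_T(b)$ unless $s_T(b)\in\gamma_k$ for some $k<n$. Only
finitely many $b\in\gamma_n$ are exceptions. Indeed,
$\alpha(s_T(b))-\alpha(b)\to0$ as $b\to\infty$ by \eqref{eq:angle}, so
infinitely many exceptions would force $z_k=z_n$ for some $k<n$. Thus a tail of
$\gamma_n$ is the trajectory in $T$ of some box $b$. By \eqref{eq:label} we
have $z_{n(b)}=z_n$, and so $n(b)=n$.
\end{proof}

\subsection{Monotonicity along antidiagonals}

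\begin{proposition}[Uniform convergence of directions]
\label{prop:uniform}
We have $\alpha(b)-z(b)\to0$ as $b\to\infty$.
\end{proposition}

\begin{proof}
On each antidiagonal $x+y=m\ge1$, both $\alpha$ and $z$ are non-decreasing
functions of $y$. For $\alpha$ this is \eqref{eq:angle}. For $z$, note that
each step of a trajectory leads to the next antidiagonal and increases $y$ by
$0$ or $1$. Two trajectories starting on the same antidiagonal therefore cannot
exchange their order without meeting, and once they meet they stay together.
So their angles remain weakly ordered, and by \eqref{eq:label} so are their
values of $z$.

If the proposition fails, there are boxes $b_i\to\infty$ with
$\alpha(b_i)\to a$ and $z(b_i)\to c\ne a$. By density, some $z_k$ lies strictly
between $a$ and $c$. Let $g_i$ be the box of $\gamma_k$ on the antidiagonal of
$b_i$. Then $\alpha(g_i)\to z_k$, and $z(g_i)=z_k$ for large $i$ by
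Proposition~\ref{prop:bijection}. For large $i$, the differences
$\alpha(b_i)-\alpha(g_i)$ and $z(b_i)-z(g_i)$ are thus nonzero and of opposite
signs. This contradicts monotonicity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

An i.i.d.\ uniform sequence almost surely has distinct terms and is dense in
$[0,1]$. By Theorem~\ref{thm:paths}, a Plancherel-random $T$ is therefore
almost surely Plancherel-normal, and the directions of its paths are the terms
of $\RSK^{-1}(T)$. Part (i) follows from Lemma~\ref{lem:lifetime} and
Proposition~\ref{prop:bijection}. Part (iii) is
Proposition~\ref{prop:uniform}. Restricting (iii) to $b\in\tau_n$ gives
$\asymdirect(\tau_n)=z_n$, and the $z_n$ are distinct, which proves (ii). \qed

\section{The direction of the jeu de taquin path}
\label{sec:martingale}

From now on $z_1,z_2,\ldots$ are i.i.d.\ $U(0,1)$, and
\[
T=\RSK(z_1,z_2,\ldots),\qquad Q_n=Q(z_1,\ldots,z_n),\qquad
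\lambda^{(n)}=\sh(z_1,\ldots,z_n).
\]

\subsection{Classical facts}

The \emph{content} of a box is $u(x,y)=x-y$. Let $f^\lambda$ be the number of
standard tableaux of shape $\lambda$. The \emph{transition measure} of a Young
diagram $\lambda$ with $n$ boxes is the probability measure
\[
\mu_\lambda=\sum_b \frac{f^{\lambda\cup\{b\}}}{(n+1)f^\lambda}\,\delta_{u(b)},
\]
where $b$ runs over the boxes that can be added to $\lambda$. For a finite
standard tableau $Q$, define $j(Q)$ as in \eqref{eq:J}, except that the path
stops at its last box inside the shape of $Q$, and that box is deleted.

We need four textbook properties of RSK. In each of them the $w_i$ are distinct
reals.

\begin{enumerate}[label=(R\arabic*)]
\item \label{R:law} If the $w_i$ are i.i.d.\ $U(0,1)$, then
$Q(w_1,\ldots,w_n)$ equals a given standard tableau of shape $\lambda$ with
probability $f^\lambda/n!$, by the Robinson--Schensted bijection. Hence,
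conditionally on this tableau, the content of the box created by $w_{n+1}$ has
law $\mu_\lambda$.

\item \label{R:bump} The box created by $w_{n+1}$ has larger content than the
box created by $w_n$ if and only if $w_{n+1}>w_n$. This follows from the row
bumping lemma \cite[Section~1.1]{Fu97}.

\item \label{R:slide} $Q(w_2,\ldots,w_n)=j\big(Q(w_1,\ldots,w_n)\big)$. This is
due to Sch\"utzenberger; see \cite[Proposition~3.9.3]{Sa01}.

\item \label{R:reverse} $\sh(w_1,\ldots,w_n)=\sh(1-w_n,\ldots,1-w_1)$. Indeed,
the shape is determined by the maximal sizes of unions of $k$ increasing
subsequences, $k\ge1$ \cite{Gr74}, and these agree for the two sequences.
\end{enumerate}

The entries less than $n$ in $J(T)$ form the tableau $j(Q_n)$. So
\ref{R:slide} gives
\begin{equation}
\label{eq:shift}
T_k=\RSK(z_k,z_{k+1},\ldots)\qquad(k\ge1).
\end{equation}

Shrink $\lambda^{(n)}$ by the factor $\sqrt n$. Its outer boundary, continued
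along the two axes, is a graph $x+y=\omega_n(x-y)$.

\begin{theorem}[Limit shape \cite{LS77,VK77} and transition measure \cite{Ke93}]
\label{thm:classical}
Almost surely,
\[
\sup_{t\in\R}|\omega_n(t)-\Omega(t)|\to0
\qquad\text{and}\qquad
\sup_{t\in\R}\Big|\mu_{\lambda^{(n)}}\big((-\infty,t\sqrt n\,]\big)-F(t)\Big|\to0 .
\]
\end{theorem}

The first statement is the limit shape theorem, in the almost sure form of
Vershik and Kerov. The second follows from it by Kerov's formula \cite{Ke93}.
That formula gives the Cauchy transform of the rescaled transition measure as
\[
\frac1\xi\,\exp\int_\R\frac{\omega_n(t)-|t|}{2(\xi-t)^2}\,dt
\qquad(\operatorname{Im}\xi>0),
\]
and the same expression with $\Omega$ in place of $\omega_n$ is the Cauchy
transform of the semicircle law. Uniform convergence of $\omega_n$ thus gives
weak convergence of the measures, and the distribution functions converge
uniformly because $F$ is continuous.

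\subsection{The conditional mean of the first input}

Let $c_n$ be the last box of $\gamma_1$ in $\lambda^{(n)}$. It is the box
deleted when $j$ is applied to $Q_n$.

\begin{proposition}[An exact formula]
\label{prop:exact}
For every $n\ge1$,
\begin{equation}
\label{eq:exact}
\E[z_1\mid Q_n]=\mu_{\lambda^{(n)}}\big((u(c_n),\infty)\big).
\end{equation}
Moreover, $c_n$ has the same law as the box of $T$ with entry $n$.
\end{proposition}

\begin{proof}
Consider the i.i.d.\ uniform sequence
\[
(w_1,\ldots,w_n,w_{n+1})=(1-z_n,\ldots,1-z_1,\;z_{n+1}),
\]
and let $Q^*=Q(w_1,\ldots,w_n)$. By \ref{R:reverse} and \ref{R:slide}, for
$1\le k\le n$ the entries $1,\ldots,k$ of $Q^*$ fill the diagram
$\sh(z_{n-k+1},\ldots,z_n)$, which is the shape of $j^{n-k}(Q_n)$. So $Q^*$ is
a function of $Q_n$ (its evacuation), and by symmetry $Q_n$ is a function of
$Q^*$. The cases $k=n$ and $k=n-1$ show that $Q^*$ has shape $\lambda^{(n)}$
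and has its entry $n$ in the box $c_n$. Since $Q^*$ and $Q_n$ have the same
law, this proves the last assertion.

Given $z_1,\ldots,z_n$, the event $\{w_{n+1}>w_n\}=\{z_{n+1}>1-z_1\}$ has
probability $z_1$. Therefore
\[
\E[z_1\mid Q_n]=\Prob(w_{n+1}>w_n\mid Q_n)=\Prob(w_{n+1}>w_n\mid Q^*).
\]
By \ref{R:bump}, this event says that the box created by $w_{n+1}$ has content
greater than $u(c_n)$. Now \ref{R:law} gives \eqref{eq:exact}.
\end{proof}

\begin{example}
On the event $z_1<z_2>z_3$ we have $\lambda^{(3)}=(2,1)$ and $c_3=(1,0)$. Here
$\mu_{(2,1)}=\frac38\delta_{-2}+\frac14\delta_0+\frac38\delta_2$, so
\eqref{eq:exact} gives $\frac38$. As it should be, this is half the expected
maximum of three uniform variables.
\end{example}

\subsection{Proof of Theorem~\ref{thm:paths}}

Put $U_n=u(c_n)/\sqrt n$ and $M=\E[z_1\mid T]$.

\medskip
\noindent\textbf{Step 1: Martingale convergence.}
The $\sigma$-algebras generated by the $Q_n$ increase to the one generated by
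$T$. Hence $\E[z_1\mid Q_n]\to M$ almost surely. By \eqref{eq:exact} and
Theorem~\ref{thm:classical},
\begin{equation}
\label{eq:limit}
1-F(U_n)\to M\qquad\text{almost surely.}
\end{equation}

\medskip
\noindent\textbf{Step 2: The limit is $z_1$.}
By the last assertion of Proposition~\ref{prop:exact} and \ref{R:law},
\[
\Prob(U_n\le t)=\E\,\mu_{\lambda^{(n-1)}}\big((-\infty,t\sqrt n\,]\big).
\]
This tends to $F(t)$ by Theorem~\ref{thm:classical} and bounded convergence.
So $U_n$ converges in distribution to the semicircle law, and \eqref{eq:limit}
shows that $M$ is uniform on $[0,1]$. Since $M$ is a conditional expectation of
$z_1$ and has the same law as $z_1$,
\[
\E(z_1-M)^2=\E z_1^2-\E M^2=0 .
\]

\medskip
\noindent\textbf{Step 3: Conclusion.}
Almost surely $0<z_1<1$ and $F(U_n)\to1-z_1$, so $U_n\to q_{z_1}$. The box
$c_n=(x_n,y_n)$ is removable from $\lambda^{(n)}$, so the point
$(x_n+1,y_n+1)$ lies on the outer boundary of that diagram. By
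Theorem~\ref{thm:classical},
\[
\frac{1}{\sqrt n}\,(x_n-y_n,\;x_n+y_n+2)=\big(U_n,\omega_n(U_n)\big)
\to\big(q_{z_1},\Omega(q_{z_1})\big),
\]
and hence $\alpha(c_n)\to z_1$. Every box $b\in\gamma_1$ equals $c_{T(b)}$, so
$\asymdirect(\gamma_1)=z_1$. By \eqref{eq:shift}, the same result applied to
the sequence $z_k,z_{k+1},\ldots$ gives $\asymdirect(\gamma_k)=z_k$ almost
surely, for each of the countably many $k$. \qed

\end{document}
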